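# On the limit of Physics Informed Neural Networks after shock formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Physics Informed Neural Networks minimise a norm of the pointwise residual of a differential equation. For a conservation law this norm blows up along sharp approximations of a shock, and it has remained open what the minimisers do instead. We answer this question for the periodic scalar Cauchy problem. For nondegenerate fluxes in any dimension we prove compactness and compute the Γ-limit of the $L^p$ loss, $1<p<\infty$. Once characteristics have crossed, the minimal loss is positive and no limit of minimisers is a weak solution. For Burgers' equation with the usual least-squares loss, the minimisers converge to a single function, determined by a one-dimensional obstacle problem. This function *equals the entropy solution at the final time* of the training window, with every shock in its correct place. For Lipschitz data which break inside the window, it differs from the entropy solution at every earlier time.

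## 1 Introduction

### 1.1 Shocks and Neural Networks

In this work we study Physics Informed Neural Networks (PINNs) [20] for scalar conservation laws, in their original form, without artificial viscosity, weak norms or entropy terms. Convergence proofs for residual methods normally start from a sequence of trial functions whose loss tends to zero. After a shock has formed no such sequence exists, and the behaviour of the method is governed by a nonconvex variational problem with a positive minimum. Our objective is to solve that problem.

We make two contributions.

(i) We identify the functional which the method minimises in the limit of large networks, in any space dimension.

(ii) We show that for Burgers' equation the unmodified method does compute the entropy solution, but on one time slice only.

The analysis concerns global minimisers, or near minimisers, of the exactly integrated loss. Quadrature, optimisation algorithms and systems of conservation laws are not considered.

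### 1.2 The model problem and its loss

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ and $Q=(0,T)\times\mathbb T^d$. Given $f\in C^2(\mathbb R;\mathbb R^d)$, with $a=f'$, and $u_0\in L^\infty(\mathbb T^d)$, consider
$$
u_t+\operatorname{div}f(u)=0\ \text{ in }Q,\qquad u(0)=u_0 .\tag{1}
$$
We write $X=C([0,T];L^1(\mathbb T^d))$. Throughout, $u$ is the entropy solution. By [16], it is the only bounded weak solution in $X$ with $\eta(u)_t+\operatorname{div}q(u)\le0$ for all smooth convex $\eta$, where $q'=\eta'a$.

For $1<p<\infty$ and $\mu>0$, the residual and the loss of a Lipschitz function $v$ on $\overline Q$ are
$$
Rv=v_t+a(v)\cdot\nabla v,\qquad
\mathcal E(v)=\int_Q|Rv|^p+\mu\int_{\mathbb T^d}|v(0)-u_0|^p .\tag{2}
$$
Let $m$ be the infimum of $\mathcal E$. A *minimising sequence* is a sequence of Lipschitz functions with $\mathcal E(v_n)\to m$.

### 1.3 Discrete spaces and discrete minimisers

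Let $V_\ell$ be sets of Lipschitz functions on $\overline Q$. We assume only that
$$
\text{for each }w\in C^\infty(\overline Q)\text{ there are }w_\ell\in V_\ell\text{ with }\|w_\ell-w\|_{W^{1,\infty}(Q)}\to0 .\tag{3}
$$
This holds for tanh networks with one hidden layer of width $\ell$ and inputs $(t,\cos x_j,\sin x_j)$, see [15].

**Definition 1.** We call $u_\ell\in V_\ell$ *discrete minimisers* if $\mathcal E(u_\ell)-\inf_{V_\ell}\mathcal E\to0$.

By reflection in $t$ and mollification, each $v\in W^{1,p}(Q)\cap L^\infty(Q)$ is the $W^{1,p}$ limit of uniformly bounded smooth functions, whose residuals and losses converge. Hence (3) gives $\inf_{V_\ell}\mathcal E\to m$. Discrete minimisers therefore form a minimising sequence, and we state our results for all such sequences.

## 2 Our results

*Stability and the limit functional.* Section 3 treats general fluxes. Bounded sequences with bounded loss are compact in $X$ (Proposition 3). The Γ-limit of the loss is finite exactly on solutions of $w_t+\operatorname{div}f(w)=g$, with $g\in L^p$, which dissipate no entropy (Propositions 5 and 6). The method thus finds the cheapest forcing and change of data that avoid dissipation. For $C^1$ data it converges to $u$ in $X$ if and only if characteristics do not cross before $T$ (Theorem 7).

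*Exactness at the final time.* Section 4 treats $f(u)=u^2/2$ and $p=2$. Our main result, Theorem 12, holds for all $T,\mu>0$ and all bounded, almost everywhere continuous data. It states that the whole sequence $u_\ell$ converges in $X$ to one function $u_*$, and that
$$
u_\ell(T)\to u(T)\quad\text{in }L^1(\mathbb T).
$$
For data with Lipschitz constant $L$, Theorem 13 gives, for every trial function $v$,
$$
\|v(T)-u(T)\|_{L^1}\le e^{\mu LT^2}\sqrt{2\pi(T+1/\mu)}\,\big(\mathcal E(v)-m\big)^{1/2}.
$$
If such data break before $T$, then $u_*(t)\ne u(t)$ for every $t<T$, including times at which $u$ has no shock yet. The value $m$ is computed by duality. Exactness at the final time fails, for suitable data, for every other smooth uniformly convex flux than a quadratic one (Proposition 15).

*Previous works.* Chaumet and Giesselmann [8] and Wang and Yang [21] showed that the $L^2$ residual diverges as a shock profile sharpens. Viscous travelling profiles are studied in [18]. These results show what the minimisers cannot approach, but do not identify their limit. Convergent methods have been obtained by changing the loss, see [14] for linear problems and [10], [7] for nonlinear ones.

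The closest work is that of Esteve-Yagüe, Tsai and Osher [11], who ask whether driving the loss to its infimum leads to the intended solution. For a *stationary* one-dimensional law with transonic boundary data, they prove that the infimum is positive and that minimising sequences converge to a continuous profile which is not a solution. We know of no corresponding result for the evolution problem.

Brenier [6] found that a different variational problem, dual to minimising the energy among weak solutions, also recovers the entropy solution of Burgers' equation at the final time.

The analysis of PINNs through assumption (3), compactness and a liminf–limsup argument is used in [13] for linear elliptic and parabolic equations. Our compactness proof is a simple case of velocity averaging [17]. The recovery sequence of Section 3 uses the lifting of scalar problems to subgraphs and the coarea formula, as in [19], [4], [5]. For the approximation of continuous solutions of one-dimensional balance laws with bounded source, see [3], [1]. Section 4 adapts the duality between transport actions and Hamilton–Jacobi equations [2], and the relation between order preservation and $L^1$ bounds [9].

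## 3 Scalar conservation laws

In this section we assume the nondegeneracy condition of [17]:
$$
|\{\xi\in\mathbb R:\ \tau+a(\xi)\cdot\kappa=0\}|=0\quad\text{for all }(\tau,\kappa)\in\mathbb R^{1+d}\setminus\{0\}.\tag{4}
$$

### 3.1 Stability

**Lemma 2.** *For Lipschitz $v,w$ and almost every $t$,*
$$
\frac{d}{dt}\|v(t)-w(t)\|_{L^1}=\int_{\mathbb T^d}\operatorname{sgn}(v-w)\,(Rv-Rw)\,dx .\tag{5}
$$
*Moreover:*

*(a) If $\|Rv_n\|_{L^p(Q)}\le C$ and $v_n$ converges in $L^1(Q)$, then it converges in $X$.*

*(b) Let $\bar v$ be the truncation of $v$ at the levels $\pm\|u_0\|_\infty$. Then $\mathcal E(\bar v)\le\mathcal E(v)$ and $\|v-\bar v\|_X\le C(\mathcal E(v)-m)^{1/p}$.*

*Proof.* Almost everywhere, $R(v\vee w)-R(v\wedge w)=\operatorname{sgn}(v-w)(Rv-Rw)$. Integration in $x$ gives (5).

In (a), the functions $t\mapsto\|v_n(t)-v_j(t)\|_{L^1}$ are equicontinuous, by (5) and Hölder's inequality. Their integrals tend to zero as $n,j\to\infty$, so they tend to zero uniformly.

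For (b), note that $R\bar v=1_{\{v=\bar v\}}Rv$ and $|v(0)-u_0|=|v(0)-\bar v(0)|+|\bar v(0)-u_0|$. Thus
$$
\mathcal E(v)\ge\mathcal E(\bar v)+\|Rv-R\bar v\|_{L^p}^p+\mu\|v(0)-\bar v(0)\|_{L^p}^p .
$$
Now use $\mathcal E(\bar v)\ge m$ and (5). ∎

**Proposition 3 (Stability).** *A uniformly bounded sequence with $\mathcal E(v_n)\le C$ has a subsequence converging in $X$.*

*Proof.* Let $|v_n|<N$ and put $\chi_n(t,x,\xi)=1_{\{v_n(t,x)>\xi\}}$ for $|\xi|<N$. By the chain rule,
$$
(\partial_t+a(\xi)\cdot\nabla)\chi_n=\delta(\xi-v_n)\,Rv_n ,
$$
and these measures have bounded mass. Fix $\omega\in C_c^\infty(0,T)$ and let $h_n=\omega\chi_n$, extended by zero in $t$. With $S_sh=h(t+s,x+sa(\xi),\xi)$ we obtain
$$
\|S_sh_n-h_n\|_{L^2}^2\le C\|S_sh_n-h_n\|_{L^1}\le C|s| .
$$
Hence $h_n^\sigma=\sigma^{-1}\int_0^\sigma S_sh_n\,ds$ lies within $C\sqrt\sigma$ of $h_n$ in $L^2$.

The Fourier transform in $(t,x)$ satisfies
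$$
\Big|\int\widehat{h_n^\sigma}\,d\xi\Big|^2\le
\int_{-N}^N\min\Big\{1,\frac4{\sigma^2|\tau+a(\xi)\cdot\kappa|^2}\Big\}d\xi\ \int|\widehat{h_n}|^2d\xi .
$$
The first factor tends to zero as $|(\tau,\kappa)|\to\infty$. This follows from (4) and dominated convergence along any sequence whose directions converge.

So $\int h_n^\sigma d\xi$ is precompact in $L^2$ for each $\sigma$, and therefore so is $\int h_n\,d\xi=\omega(v_n+N)$. Since $\omega$ is arbitrary, a subsequence of $v_n$ converges in $L^1(Q)$. Lemma 2(a) completes the proof. ∎

### 3.2 The liminf inequality

**Definition 4.** The class $\mathcal I$ of *isentropic* functions consists of those $w\in X\cap L^\infty(Q)$ for which there is $g\in L^p(Q)$ such that, in distributions on $Q$,
$$
\eta(w)_t+\operatorname{div}q(w)=\eta'(w)\,g\qquad\text{for all }\eta\in C^1(\mathbb R),\ q'=\eta'a .\tag{6}
$$
Taking $\eta(s)=s$ shows that $g$ is unique, and we write $Rw=g$. We define $\overline{\mathcal E}(w)$ by (2) for $w\in\mathcal I$, and set $\overline{\mathcal E}=+\infty$ elsewhere.

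**Proposition 5.** *If $v_n$ are uniformly bounded Lipschitz functions and $v_n\to w$ in $X$, then $\overline{\mathcal E}(w)\le\liminf\mathcal E(v_n)$.*

*Proof.* We may assume that $\mathcal E(v_n)$ has a finite limit and that $Rv_n\rightharpoonup g$ in $L^p(Q)$. Each $v_n$ satisfies (6), and $\eta'(v_n)\to\eta'(w)$ strongly in $L^{p/(p-1)}(Q)$. Hence $w$ satisfies (6) with source $g$. The inequality follows from weak lower semicontinuity of the norm. ∎

### 3.3 The limsup inequality

Mollifying $w$ creates a commutator which we cannot control in $L^p$. We mollify its subgraph instead.

**Proposition 6.** *For each $w\in\mathcal I$ there are uniformly bounded smooth functions $v_n\to w$ in $X$ with $\limsup\|Rv_n\|_{L^p}\le\|Rw\|_{L^p}$. Consequently $\mathcal E(v_n)\to\overline{\mathcal E}(w)$.*

*Proof.* Let $|w|\le N$, $g=Rw$ and $0<\varepsilon<1$. Let $k$ be a standard mollifier in $x$ of radius $\varepsilon$. Let $H$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-\varepsilon^2]$ and to $1$ on $[\varepsilon^2,\infty)$. For $|\xi|\le N+1$ set
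$$
\Lambda(t,x,\xi)=k*[H(w(t,\cdot)-\xi)](x)-\varepsilon\xi .
$$
The entropy $\eta(s)=H(s-\xi)$ has a flux $q(s)=a(\xi)\eta(s)+O(\varepsilon^2)$. Therefore (6) gives
$$
\Lambda_t+a(\xi)\cdot\nabla\Lambda=k*[H'(w-\xi)g]+e,\qquad
-\Lambda_\xi=k*[H'(w-\xi)]+\varepsilon,\tag{7}
$$
with $|e|\le C\varepsilon$. It also shows that $t\mapsto\Lambda(t)$ is a $W^{1,p}$ curve of $C^1$ functions of $(x,\xi)$.

We have $\Lambda>1$ at $\xi=-N-1$ and $\Lambda<0$ at $\xi=N+1$. For $\lambda\in(0,1)$, the equation $\Lambda(t,x,v_\lambda)=\lambda$ thus defines $v_\lambda\in W^{1,p}(Q)$ with $|v_\lambda|\le N+1$. Implicit differentiation gives
$$
Rv_\lambda=\frac{\Lambda_t+a(\xi)\cdot\nabla\Lambda}{|\Lambda_\xi|}\qquad\text{at }\xi=v_\lambda .
$$
By (7) and Hölder's inequality,
$$
|\Lambda_t+a\cdot\nabla\Lambda|^p\,|\Lambda_\xi|^{1-p}\le k*[H'(w-\xi)|g|^p]+\varepsilon|e/\varepsilon|^p .
$$
Changing variables from $\lambda$ to $\xi$ and using $\int H'=1$, we find
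$$
\int_0^1\|Rv_\lambda\|_{L^p}^p\,d\lambda\le\|g\|_{L^p}^p+C\varepsilon .
$$

Next, $v_\lambda>\xi$ if and only if $\Lambda(t,x,\xi)>\lambda$. Hence
$$
\int_0^1\|v_\lambda-w\|_{L^1(Q)}\,d\lambda\le\int_Q\int_{-N-1}^{N+1}|\Lambda-1_{\{w>\xi\}}|=:\delta_\varepsilon^2,
$$
and $0<\delta_\varepsilon\to0$. For each $\varepsilon$ we can therefore choose $\lambda$ with
$$
\|Rv_\lambda\|_{L^p}^p+\delta_\varepsilon^{-1}\|v_\lambda-w\|_{L^1(Q)}\le\|g\|_{L^p}^p+C\varepsilon+\delta_\varepsilon .
$$
We smooth these functions as in Section 1.3. Lemma 2(a) gives convergence in $X$, so the initial terms converge as well. Proposition 5 then gives convergence of the loss. ∎

By (3) and a diagonal argument, the recovery sequence may be taken in $V_\ell$.

### 3.4 Convergence of the minimisers

For Lipschitz data the breaking time is $T_*=1/\operatorname{ess\,sup}(-\operatorname{div}a(u_0))\in(0,\infty]$.

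**Theorem 7.** *We have $m=\min\overline{\mathcal E}$. Every minimising sequence is precompact in $X$, and its limit points minimise $\overline{\mathcal E}$. Exactly one of the following holds.*

*(a) $u\in\mathcal I$, $m=0$, and every minimising sequence converges to $u$.*

*(b) $u\notin\mathcal I$, $m>0$, and no limit point is a weak solution of (1).*

*For $u_0\in C^1$, case (a) occurs if and only if $T\le T_*$.*

*Proof.* By Lemma 2(b) we may assume that the sequence is uniformly bounded. It is precompact by Proposition 3. Its limit points satisfy $\overline{\mathcal E}(w)\le m$ by Proposition 5, while $\overline{\mathcal E}\ge m$ everywhere by Proposition 6.

A function $w\in\mathcal I$ is a weak solution of (1) exactly when $\overline{\mathcal E}(w)=0$. In that case (6) contains all the entropy inequalities, so $w=u$. This proves the alternative.

Let $u_0\in C^1$. If $T\le T_*$, then $u$ is a classical solution in $Q$, so $u\in\mathcal I$. Conversely, if $u\in\mathcal I$, then $1_{\{u>\xi\}}$ solves the free transport equation. Thus, almost everywhere,
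$$
1_{\{u(t,x)>\xi\}}=1_{\{u_0(x-ta(\xi))>\xi\}} .
$$
Suppose that $1+t\operatorname{div}a(u_0)(y)<0$ for some $y$ and some $t<T$, and let $x=y+ta(u_0(y))$. The function $\xi\mapsto u_0(x-ta(\xi))-\xi$ vanishes at $u_0(y)$ with positive derivative. The right-hand side above then fails to be nonincreasing in $\xi$ on an open set of $(t,x)$, which is a contradiction. ∎

## 4 Burgers' equation

In Sections 4.1–4.6 we take $d=1$, $f(u)=u^2/2$ and $p=2$. Spatial integrals are over $\mathbb T$, and functions on $\mathbb T$ are identified with periodic functions on $\mathbb R$.

We denote by $k=k_\varepsilon$ the heat kernel of $\mathbb T$ at time $\varepsilon$, which is strictly positive. Convolution with $k$ is Gaussian convolution on $\mathbb R$, and we use it in that sense for nonperiodic functions too.

### 4.1 The dual problem

For $\theta\in H^1(\mathbb T)$ set $\Theta(0,\cdot)=\theta$ and, for $t>0$,
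$$
\Theta(t,z)=\max_{y\in\mathbb R}\Big[\theta(y)-\frac{(y-z)^2}{t^2}\Big],\qquad
\varphi(t,z)=\frac{2\,(y(t,z)-z)}{t^2},\tag{8}
$$
where $y(t,z)$ is the largest maximiser. This is the Hopf–Lax formula in the time variable $t^2/2$. We use the following standard properties [12, Chapter 3].

- $\Theta$ is continuous, and it is locally Lipschitz for $t>0$.
- For each $t>0$, the map $y(t,\cdot)$ is nondecreasing and the maximiser is unique for all but countably many $z$.
- Almost everywhere, $\Theta_z=\varphi$ and $\Theta_t=t\varphi^2/2$.

Let $\theta^\sharp(z)=\sup_{y\ne z}|\theta(y)-\theta(z)|/|y-z|$. By the Hardy–Littlewood maximal theorem, $\theta^\sharp\in L^2(\mathbb T)$. Comparison with $y=z$ in (8) gives
$$
|\varphi|\le2\theta^\sharp,\qquad 0\le\Theta-\theta\le t^2(\theta^\sharp)^2/4 .\tag{9}
$$
In particular $\varphi\in C((0,T];L^2)$, by dominated convergence. Define
$$
\begin{aligned}
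\mathcal D(\theta)&=-2\int u_0\theta'-\frac1\mu\int|\theta'|^2+\frac2T\int\theta-2\int_0^T\!\!\int(\Theta-\theta)\,dz\,\frac{dt}{t^2}\\
&=-2\int u_0\theta'-\frac1\mu\int|\theta'|^2+\frac2T\int\Theta(T)-\int_Q\varphi^2 .
\end{aligned}\tag{10}
$$
The two expressions agree by $\varphi^2=2\Theta_t/t$, integration by parts in $t$, and (9).

**Lemma 8.** *$\mathcal D$ has a unique maximiser $\theta$ on $\{\theta\in H^1(\mathbb T):\theta\le0\}$. Put $U_0=u_0+\theta'/\mu$. There is a measure $\nu\ge0$ of mass $2\pi/T$, supported in $K=\{\theta=0\}$, such that for all $\psi\in H^1(\mathbb T)$*
$$
\int\psi\,d\nu=-\int U_0\psi'+\frac1T\int\psi-\int_0^T\!\!\int\big[\psi(y(s,\zeta))-\psi(\zeta)\big]\,d\zeta\,\frac{ds}{s^2}.\tag{11}
$$
*Furthermore,*
$$
\mathcal D(\theta)=\frac1\mu\int|\theta'|^2+\frac12\int_Q\varphi^2 .\tag{12}
$$

*Proof.* By the first line of (10), maximising sequences are bounded in $H^1$. Weak convergence in $H^1$ implies uniform convergence, so Fatou's lemma yields a maximiser.

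Since $\Theta$ depends convexly on $\theta$, the functional $\mathcal D$ is concave, and strictly so in $\theta'$. Adding a constant $c$ to $\theta$ changes it by $4\pi c/T$. The maximiser is therefore unique.

Let $\Theta_h$ and $y_h$ correspond to $\theta+h\psi$, with $0<h\le1$. Then
$$
\psi(y)\le\frac{\Theta_h-\Theta}h\le\psi(y_h),\qquad
\frac{|\psi(y_h(s,\zeta))-\psi(\zeta)|}{s^2}\le\psi^\sharp(\zeta)\,(\theta^\sharp+\psi^\sharp)(\zeta).
$$
The last bound holds for $y$ as well, and $y_h\to y$ wherever the maximiser is unique. By dominated convergence, the derivative of $\mathcal D$ in the direction $\psi$ is twice the right-hand side of (11).

This derivative is nonpositive when $\psi\le0$, so it is represented by a measure $2\nu\ge0$. It vanishes when $\psi$ is supported in $\{\theta<0\}$, so $\nu$ is supported in $K$. Taking $\psi=1$ gives the mass of $\nu$.

For $\psi=\theta$ both sides of (11) vanish. Subtracting twice the right-hand side from (10), and using $\theta(y)-\Theta=s^2\varphi^2/4$, gives (12). ∎

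From now on $\theta$ is this maximiser, and $\varphi^\varepsilon=k*\varphi(t,\cdot)$.

### 4.2 The lower bound

**Proposition 9.** *For every Lipschitz $v$,*
$$
\limsup_{\varepsilon\to0}\int_Q|Rv-\varphi^\varepsilon(t,x-tv)|^2+\mu\|v(0)-U_0\|_{L^2}^2\le\mathcal E(v)-\mathcal D(\theta).\tag{13}
$$

*Proof.* Put $\Psi=k*\Theta$ and $b=k*(\varphi^2)$. Then $\Psi$ is $C^1$ for $t>0$, and
$$
\Psi\le0,\qquad\Psi_z=\varphi^\varepsilon,\qquad\Psi_t=tb/2,\qquad b\ge(\varphi^\varepsilon)^2 .
$$
Let $Z=x-tv$ and
$$
A(t)=\int\Psi(t,Z)\,dx-\int\Psi(t,z)\,dz .
$$
Since $Z(t,x+2\pi)=Z(t,x)+2\pi$, we have $\int\Psi(t,Z)Z_x\,dx=\int\Psi\,dz$. Hence
$$
\frac At=\int\Psi(t,Z)\,v_x\,dx=-\int\varphi^\varepsilon(t,Z)\,Z_x\,v\,dx .
$$
Differentiating $A$, and using this identity together with $Z_t=-tRv-vZ_x$, we obtain
$$
2\Big(\frac At\Big)'=\int b(t,Z)\,dx-\int\varphi^2dz-2\int\varphi^\varepsilon(t,Z)\,Rv\,dx .
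$$
As $t\to0$ we have $A/t\to-\int v(0)\,k*\theta'$. Also $A(T)\le-\int\Theta(T)$, because $\Psi\le0$. Integration in time and $b\ge(\varphi^\varepsilon)^2$ now give
$$
\int_Q|Rv-\varphi^\varepsilon(t,Z)|^2\le\int_Q|Rv|^2+\int_Q\varphi^2-\frac2T\int\Theta(T)+2\int v(0)\,k*\theta' .
$$
Let $\varepsilon\to0$ and add the identity
$$
\mu\|v(0)-U_0\|_{L^2}^2=\mu\|v(0)-u_0\|_{L^2}^2-2\int(v(0)-u_0)\theta'+\frac1\mu\int|\theta'|^2 .
$$
By the second line of (10), the result is (13). ∎

### 4.3 A recovery sequence

We describe the trial functions in the variable $z=x-tv$, in which the loss is convex. For $0\le t\le s\le T$, $s>0$, let
$$
Y=Y_{t,s}(\zeta)=\zeta+\frac{s^2-t^2}2\,\varphi(s,\zeta)=\frac{t^2}{s^2}\,\zeta+\Big(1-\frac{t^2}{s^2}\Big)y(s,\zeta).\tag{14}
$$
For $0<t\le T$ define
$$
\begin{aligned}
\rho^\varepsilon(t,z)&=t\,(k*\nu)(z)+t\int_t^T\!\!\int k(z-Y)\,d\zeta\,\frac{ds}{s^2},\\
J^\varepsilon(t,z)&=t\int_t^T\!\!\int k(z-Y)\,\varphi(s,\zeta)\,d\zeta\,\frac{ds}{s^2},\\
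U^\varepsilon(t,z)&=(k*U_0)(z)+\int_0^tJ^\varepsilon(r,z)\,dr .
\end{aligned}\tag{15}
$$

**Proposition 10.** *We have $1+tU^\varepsilon_z=\rho^\varepsilon$, and the relation*
$$
v^\varepsilon\big(t,z+tU^\varepsilon(t,z)\big)=U^\varepsilon(t,z)\tag{16}
$$
*defines a Lipschitz function with $\int v^\varepsilon(t)=\int u_0$. As $\varepsilon\to0$, $\mathcal E(v^\varepsilon)\to\mathcal D(\theta)$. In particular $m=\mathcal D(\theta)$.*

*Proof.* We omit the superscript $\varepsilon$. By (9), $J$ and $J_z$ are bounded, so $U$ is Lipschitz on $\overline Q$. Write
$$
\frac{\rho-1}t=k*\nu-\frac1T+\int_t^T\!\!\int\frac{k(z-Y)-k(z-\zeta)}{s^2}\,d\zeta\,ds .
$$
The integrand is bounded by $C|\varphi(s,\zeta)|$ and vanishes at $s=t$. Since $\partial_tY=-t\varphi$, the time derivative of this expression is $J_z$. Its limit as $t\to0$ is $(k*U_0)'$, by (11) with $\psi=k(z-\cdot)$. Hence $1+tU_z=\rho$.

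The mass of $\nu$ is $2\pi/T$, so $\rho\ge2\pi\min k>0$. The map $(t,z)\mapsto(t,z+tU)$ is therefore bi-Lipschitz, and $v$ is well defined and Lipschitz. Since $\int\varphi\,d\zeta=0$,
$$
\int v\,dx=\int U\rho\,dz=\int U\,dz=\int u_0 .
$$

Differentiating (16) gives $v_x=U_z/\rho$ and $Rv=U_t(1-tv_x)=J/\rho$. By the Cauchy–Schwarz inequality,
$$
J^2\le\rho\;t\int_t^T\!\!\int k(z-Y)\,\varphi^2\,d\zeta\,\frac{ds}{s^2}.
$$
Consequently
$$
\int_Q|Rv|^2=\int_Q\frac{J^2}\rho\le\int_0^Tt\int_t^T\|\varphi(s)\|_{L^2}^2\,\frac{ds}{s^2}\,dt=\frac12\int_Q\varphi^2 .
$$
Also $\mu\|k*U_0-u_0\|_{L^2}^2\to\mu^{-1}\|\theta'\|_{L^2}^2$. By (12), $\limsup\mathcal E(v^\varepsilon)\le\mathcal D(\theta)$. Since (13) gives $\mathcal E\ge\mathcal D(\theta)$, the proof is complete. ∎

### 4.4 Stability

Let $\mathcal E$ and $\widetilde{\mathcal E}$ be the losses for data $u_0$ and $\tilde u_0$. At almost every point, passing from $(v,w)$ to $(v\wedge w,v\vee w)$ only permutes the two residuals. Expanding the initial terms gives
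$$
\mathcal E(v\wedge w)+\widetilde{\mathcal E}(v\vee w)=\mathcal E(v)+\widetilde{\mathcal E}(w)-2\mu\int(v(0)-w(0))_+\,(\tilde u_0-u_0).\tag{17}
$$

**Proposition 11.** *Let $u_0$ have Lipschitz constant $L$, and put $C_0=e^{\mu LT^2}\sqrt{2\pi(T+1/\mu)}$. Then $|\theta''|\le2\mu L$, and for all Lipschitz $v,w$,*
$$
\|v-w\|_X\le C_0\big[(\mathcal E(v)-m)^{1/2}+(\mathcal E(w)-m)^{1/2}\big].\tag{18}
$$

*Proof.* Let $v_n$ be a minimising sequence. By (13), $v_n(0)\to U_0$ in $L^2$. For $h\in\mathbb R$ and $c>L|h|$ set
$$
w_n(t,x)=c+v_n(t,x+h-ct),\qquad\tilde u_0=c+u_0(\cdot+h).
$$
This Galilean transformation is invertible and preserves the loss. Hence $\inf\widetilde{\mathcal E}=m$ and $\widetilde{\mathcal E}(w_n)\to m$.

For $v_n,w_n$ the left-hand side of (17) is at least $2m$, and $\tilde u_0-u_0\ge c-L|h|>0$. It follows that $U_0\le c+U_0(\cdot+h)$. Thus $U_0$ is $L$-Lipschitz, and $\theta'=\mu(U_0-u_0)$ is $2\mu L$-Lipschitz.

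Since $\Theta(t,z)=\max_h[\theta(z+h)-h^2/t^2]$, the function $\Theta+\mu Lz^2$ is convex in $z$. Therefore $\varphi^\varepsilon_z\ge-2\mu L$. Put $r_v=Rv-\varphi^\varepsilon(t,x-tv)$, and similarly for $w$. Then (5) gives
$$
\frac d{dt}\|v-w\|_{L^1}\le2\mu Lt\,\|v-w\|_{L^1}+\|r_v(t)\|_{L^1}+\|r_w(t)\|_{L^1}.
$$
By the Cauchy–Schwarz inequality,
$$
\|v(0)-U_0\|_{L^1}+\|r_v\|_{L^1(Q)}\le\sqrt{2\pi(T+1/\mu)}\,\big(\mu\|v(0)-U_0\|_{L^2}^2+\|r_v\|_{L^2(Q)}^2\big)^{1/2}.
$$
Gronwall's lemma and (13) yield (18) as $\varepsilon\to0$. ∎

### 4.5 Convergence of the minimisers

Let $P_t(z)=z^2/2+t\int_0^zu_0$, and let $P^*(x)=\sup_z[xz-P(z)]$ denote the Legendre transform. The Lax–Oleinik formula [12, Section 3.4] states that
$$
u(t,x)=\frac{x-(P_t^*)'(x)}t\qquad\text{for almost every }x .\tag{19}
$$

The limit of the minimisers is given by the same formula with a corrected potential. For $0<r\le s$ the map $Y_{r,s}$ is strictly increasing, by (14). Its generalised inverse $Y_{r,s}^{-1}(z)=\sup\{\zeta:Y_{r,s}(\zeta)\le z\}$ is therefore continuous. Set
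$$
\Pi(t,z)=\frac{\theta(z)}\mu+\int_0^tr\int_r^T\Theta\big(s,Y_{r,s}^{-1}(z)\big)\,\frac{ds}{s^2}\,dr,\qquad
\widetilde P_t=P_t+t\,\Pi(t,\cdot).
$$

**Theorem 12 (Convergence, and exactness at the final time).** *Let $T,\mu>0$, and let $u_0$ be bounded and continuous almost everywhere. All minimising sequences converge in $X$ to the same function $u_*$. It satisfies $u_*(0)=U_0$ and*
$$
u_*(t,x)=\frac{x-(\widetilde P_t^{\,*})'(x)}t\qquad\text{for }0<t\le T\text{ and almost every }x.\tag{20}
$$
*Moreover, $u_*(T)=u(T)$.*

*Proof. Step 1: convergence.* For Lipschitz data this follows from (18). In that case $\int u_*(t)=\int u_0$ for all $t$, by Proposition 10.

In general $u_0$ is Riemann integrable. Given $\delta>0$, there are thus Lipschitz functions $u_0^-\le u_0\le u_0^+$ with $\int(u_0^+-u_0^-)<\delta$. Let $v_n$ and $w_n^\pm$ be minimising sequences for $u_0$ and $u_0^\pm$, and let $u_*^\pm$ be the limits of $w_n^\pm$.

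For ordered data the integral in (17) is nonnegative. Hence $v_n\vee w_n^+$ is minimising for $u_0^+$, and $v_n\wedge w_n^-$ is minimising for $u_0^-$. These two sequences enclose $v_n$ and converge in $X$ to $u_*^+$ and $u_*^-$. Therefore
$$
\limsup_n\|v_n-u_*^-\|_X\le\sup_t\int(u_*^+-u_*^-)(t)<\delta .
$$
So $v_n$ is a Cauchy sequence in $X$, and its limit does not depend on the sequence. In particular $u_*=\lim v^\varepsilon$ and $u_*(0)=U_0$.

*Step 2: the formula.* The image of the measure $\varphi(s,\zeta)\,d\zeta=\partial_\zeta\Theta(s,\zeta)\,d\zeta$ under the increasing map $Y_{r,s}$ is $\partial_z[\Theta(s,Y_{r,s}^{-1}(z))]$. Hence (15) gives
$$
U^\varepsilon(t)=k*\big(u_0+\Pi_z(t)\big),\qquad z+tU^\varepsilon(t,z)=(k*\widetilde P_t)'(z).
$$
Thus $(k*\widetilde P_t)''=\rho^\varepsilon(t)>0$, and $\widetilde P_t$ is convex.

By (16), $x-tv^\varepsilon(t,x)$ is the maximiser of $z\mapsto xz-(k*\widetilde P_t)(z)$. Now $k*\widetilde P_t\to\widetilde P_t$ uniformly, and $\widetilde P_t$ grows quadratically. These maximisers therefore converge to $(\widetilde P_t^{\,*})'(x)$ wherever that derivative exists. This proves (20).

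*Step 3: the final time.* Since $\Theta\le0$, we have
$$
\Pi(t,\cdot)\le\theta/\mu\le0 .\tag{21}
$$
If $z\in K$, then $y(s,z)=z$ and $\Theta(s,z)=0$ for all $s$. It follows that $Y_{r,s}^{-1}(z)=z$ and $\Pi(t,z)=0$. Hence $\widetilde P_T\le P_T$, with equality on $K$.

On the other hand, $\rho^\varepsilon(T)=T\,k*\nu$ gives $\widetilde P_T''=T\nu$. So $\widetilde P_T$ is affine on each component of $\mathbb R\setminus K$. These components are bounded, since $K$ is periodic and nonempty. The supremum defining $\widetilde P_T^{\,*}(x)$ is therefore attained on $K$, and
$$
\widetilde P_T^{\,*}(x)=\sup_{z\in K}[xz-P_T(z)]\le P_T^*(x)\le\widetilde P_T^{\,*}(x).
$$
Comparison of (19) and (20) gives $u_*(T)=u(T)$. ∎

By Proposition 6 and Theorem 7, $u_*$ is the unique minimiser of $\overline{\mathcal E}$.

**Theorem 13 (Lipschitz data).** *Let $u_0$ be Lipschitz.*

*(a) For every Lipschitz $v$,*
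$$
\|v(T)-u(T)\|_{L^1}\le\|v-u_*\|_X\le C_0(\mathcal E(v)-m)^{1/2}.
$$

*(b) For $0<t<T$, the function $u_*(t)$ is Hölder continuous with exponent $1/2$.*

*(c) If $T>T_*$, then $u_*(t)\ne u(t)$ for every $t\in[0,T)$.*

*Proof.* Part (a) follows from (18) and Theorem 12.

For (b), let $B=1+\|\theta'\|_\infty$. Since $\varphi=\theta'(y)$, we have $|Y_{t,s}(\zeta)-\zeta|\le BT(s-t)$. Take an interval of length $h$ and put $\sigma=\min\{T-t,\,h/(4BT)\}$. For $t\le s\le t+\sigma$, the map $Y_{t,s}$ sends the middle half of the interval into the interval.

The measure which is convolved with $k$ in the definition of $\rho^\varepsilon(t)$ thus gives every interval of length $h$ a mass of at least $t\sigma h/(2T^2)$. The same then holds for $\rho^\varepsilon(t)$, so
$$
(k*\widetilde P_t)'(z+h)-(k*\widetilde P_t)'(z)\ge c_t\min\{h,h^2\},\tag{22}
$$
with $c_t>0$ independent of $\varepsilon$ and $z$. The inverse functions $x\mapsto x-tv^\varepsilon(t,x)$ are therefore locally $1/2$-Hölder, uniformly in $\varepsilon$. This proves (b).

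For (c), first observe that $\theta\not\equiv0$. Otherwise (11) would read $\nu=u_0'+1/T\ge0$, that is, $T\le T_*$. Since $\theta$ vanishes on $K$, it is not constant, and so $u_*(0)\ne u_0$.

Suppose that $u_*(t)=u(t)$ for some $t\in(0,T)$. By (19) and (20), $\widetilde P_t$ differs from the convex envelope of $P_t$ by a constant. By (22), $\widetilde P_t$ is strictly convex. The envelope thus has no affine piece, so it equals $P_t$, and $\Pi(t,\cdot)$ is constant. As $\Pi$ vanishes on $K$, (21) forces $\theta\equiv0$, a contradiction. ∎

**Remark 14.** The value $m$ need not be known in order to use (a). Every $\vartheta\in H^1(\mathbb T)$ with $\vartheta\le0$ satisfies $\mathcal D(\vartheta)\le m$. Hence $C_0(\mathcal E(v)-\mathcal D(\vartheta))^{1/2}$ is an a posteriori bound for the error at time $T$.

### 4.6 An explicit example

Let $u_0=-\sin x$ and $1<T\le2$, so that $T_*=1$. Let $y_T\in(0,\pi)$ solve $T\sin y_T=y_T$. On $[-\pi,\pi]$ put
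$$
\gamma(y)=\frac{2\,(T\sin y-y)}{T^2+2T/\mu}\,1_{\{|y|<y_T\}},\qquad\theta(y)=\int_{-\pi}^y\gamma\ \le0 .
$$
Since $\gamma'<2/T^2$, the maximiser in (8) is determined by $z=y-t^2\gamma(y)/2$, and $\varphi=\gamma(y)$. The right-hand side of (11) becomes
$$
\int\psi\,\big(U_0'+1/T+T\gamma'/2\big),\qquad U_0=-\sin+\gamma/\mu .
$$
The density vanishes for $|y|<y_T$. Elsewhere it equals $1/T-\cos y\ge0$, and there $\theta=0$. By concavity, $\theta$ maximises $\mathcal D$, and (12) gives
$$
m=\frac4{T^2(T+2/\mu)}\int_0^{y_T}(T\sin y-y)^2\,dy .
$$

For $t<T$ the limit of the minimisers is
$$
u_*\Big(t,\ y+tU_0(y)+\frac{t^2}2\gamma(y)\Big)=U_0(y)+t\gamma(y).
$$
Indeed, the $y$-derivative of the position is $(1-t/T)(1-tT\gamma'/2)>0$ for $|y|<y_T$, and $1-t\cos y>0$ elsewhere. The formula thus defines a function $w$ which is Lipschitz up to any time $T'<T$. It satisfies $w(0)=U_0$ and $Rw=\varphi(t,x-tw)$, so the Gronwall argument of Proposition 11 shows that $w=u_*$.

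The characteristics which would have entered the shock are bent into parabolas, and all of them reach $x=0$ exactly at time $T$. The other characteristics are unchanged.

### 4.7 Other convex fluxes

**Proposition 15.** *Let $d=1$, $p=2$ and $T>0$. Let $f$ be smooth, uniformly convex and not quadratic. There is a smooth $u_0$ such that, for all small $\mu$, no minimiser $w$ of $\overline{\mathcal E}$ satisfies $w(T)=u(T)$.*

*Proof.* Choose a smooth periodic $S$ with $S'\ge-1/T$, with equality on an open interval $I$. Taking $I$ short and the oscillation of $S$ small, we can arrange that $W=a^{-1}(S)$ satisfies $f'''(W)\ne0$ everywhere.

The data $W_s=a^{-1}(S+s)$ all have breaking time $T$. Their entropy solutions $w_s$ therefore lie in $\mathcal I$ and have zero residual. Let $u_0=W+\beta'$, where $0\le\beta\in C_c^\infty(I)$ and $\beta\ne0$.

By the Lax–Oleinik formula, $w_0(T)$ is the $x$-derivative of
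$$
\min_y\Big[\int_0^yW+Tf^*\Big(\frac{x-y}T\Big)\Big].
$$
The minimisers are the solutions of $y+TS(y)=x$. Since $y+TS(y)$ is constant on $\overline I$, one of them always lies outside $I$ and its periodic translates. Adding $\beta$ to the potential thus leaves the minimum unchanged, and $u(T)=w_0(T)$.

Next,
$$
\frac d{ds}\Big|_{s=0}\|W_s-u_0\|_{L^2}^2=-2\int\frac{\beta'}{f''(W)}=-2\int\beta\,\frac{f'''(W)\,W'}{f''(W)^2}\ne0 .
$$
Hence $\delta_0:=\inf_s\|W_s-u_0\|_{L^2}^2<\|W-u_0\|_{L^2}^2$. By comparison with $w_s$, any minimiser $w$ satisfies
$$
\|Rw\|_{L^2}^2\le\mu\delta_0,\qquad\|w(0)-u_0\|_{L^2}^2\le\delta_0 .
$$

Suppose that $w(T)=w_0(T)$. Integrating (5) backwards in time, along the sequences of Proposition 6 for $w$ and $w_0$, gives $\|w(0)-W\|_{L^1}\le C\sqrt\mu$. If this happened along a sequence $\mu\to0$, Fatou's lemma would give $\|W-u_0\|_{L^2}^2\le\delta_0$, a contradiction. ∎
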